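\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\dv}{\operatorname{div}}

\title{Holomorphic transforms and the rigidity of affine diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belomestny, Kampen and Schoenmakers asked whether affine generators are the only ones for which the Fourier basis consists of analytic vectors. We answer this question for diffusions. In dimension one, with no assumption beyond smoothness, the property forces the diffusion coefficient to be affine. If that coefficient is not zero and the drift is entire, the drift is affine too. In arbitrary dimension, let the diffusion matrix be non-degenerate and of sublinear growth, and the drift of linear growth. If the Fourier transform is holomorphic at time zero, then the matrix is constant, and the drift is an infinitesimal rotation plus the logarithmic gradient of an entire function. This function has order at most two, and its zeros obey the locus equations known from the theory of Huygens' principle. Conversely, every such function of finite type yields a holomorphic transform. Thus there are infinite dimensional families of non-affine examples, but none in these classes has an entire drift.
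\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 60J60; secondary 35K15, 32A15.\\
\emph{Keywords:} holomorphic transforms, analytic vectors, affine processes, locus equations.

\section{Introduction}

The conditional characteristic function of a Markov process is the starting point of Fourier methods in option pricing and in statistics, yet it is explicit for few models. What can always be computed is its formal Taylor series in time, whose coefficients arise by applying powers of the generator to an exponential. Expansions of this kind are in wide use (e.g., see \cite{AS}, \cite{KLM}), and one would like to know when they converge. Belomestny, Kampen and Schoenmakers \cite{BKS} proved convergence for the affine generators of \cite{DFS}, under a moment condition on the jumps. From it they derived series for the transform on the whole time line. Their construction starts from the requirement that the exponentials be analytic vectors. They left open whether any non-affine generator meets this requirement, and showed that it fails for an $L^2$-dense set of scalar diffusion coefficients \cite[Section~4]{BKS}.

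The related results known to us give sufficient conditions or treat particular models. Kimmel \cite{Ki} found classes of non-affine moment and pricing problems whose solutions are analytic in time, and Kristensen, Lee and Mele \cite{KLM} give criteria in terms of the semigroup. Lewis and Pirjol \cite{LP} proved that the short maturity expansion of option prices diverges in a SABR model. Slobodenyuk \cite{Sl} observed that, for several special potentials, the heat kernel expansion converges at discrete values of the coupling constant. Power series in the space variable are studied in \cite{CPS}.

In this article we derive necessary conditions for general diffusions. In dimension one we show that the diffusion coefficient has to be affine, whatever the drift, and that an entire drift has to be affine as well. No growth or boundary condition enters. In arbitrary dimension we treat non-degenerate diffusion matrices of sublinear growth, and drifts of linear growth. Holomorphy at time zero then forces the matrix to be constant, say the identity, and the drift to be
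\[
b(x)=Kx+\nabla\log h(x),
\]
with $K$ skew-symmetric and $h$ entire of order at most two. Moreover, the Schr\"odinger potential attached to $h$ must satisfy the locus equations, which express trivial monodromy \cite{DG} and govern Huygens' principle \cite{CFV}. We prove the converse for $h$ of finite type. So in these classes the answer to the question of \cite{BKS} is yes for entire drifts and no in general. The simplest exceptions are the drifts introduced by Bene\v{s} \cite{Be} in filtering. Remark~\ref{open} lists what we do not settle.

Both necessity proofs rest on one observation. At frequencies of order $1/s$ the transform has an essential singularity at time $s=0$, but this singularity cancels in the product of the transforms at times $s$ and $-s$. It follows that the phase and the amplitude of the WKB approximation are holomorphic as far as the transform itself is. Since both are explicit in terms of the coefficients, this is a severe constraint.

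Section~\ref{BS} fixes the setting, and Section~\ref{RT} develops the observation just described. One dimensional generators are treated in Section~\ref{ONE}, and multidimensional ones in Section~\ref{MULTI}. In Section~\ref{APP} the results are applied to specific processes. The longer proofs are collected in the Appendix.

\section{Basic setup}\label{BS}

On a connected open set $\X\subset\R^n$ we consider the operator
\begin{equation}\label{gen}
A=\frac12\sum_{i,j=1}^n a_{ij}(x)\partial_i\partial_j+\sum_{i=1}^n b_i(x)\partial_i
\end{equation}
with real $C^\infty$ coefficients, where $a(x)$ is symmetric and positive semidefinite. We write $\xi\cdot x=\sum_i\xi_ix_i$, without conjugation, and $e_\xi(x):=e^{\xi\cdot x}$ for $\xi\in\C^n$. The Fourier basis is $\F:=\{f_u:=e_{\ii u},\ u\in\R^n\}$. The letter $C$ denotes constants that may change from line to line. The following notion is taken from \cite{BKS}.

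\begin{defi}\label{AV}
$\F$ is a set of analytic vectors for $A$ in $\X$ if for each $u$ there is $R_u>0$ such that, for $0\le s<R_u$, the series
\begin{equation}\label{series}
\sum_{k\ge0}\frac{s^k}{k!}A^kf_u(x)
\end{equation}
converges absolutely and uniformly on compact subsets of $\X$.
\end{defi}

In several dimensions we work under the following growth condition.
\begin{description}
\item[(G)] $\X=\R^n$, each $a(x)$ is positive definite, $|a(x)|\le C(1+|x|)^\gamma$ for some $0\le\gamma<1$, and $|b(x)|\le C(1+|x|)$.
\end{description}
The equation $dX_t=b(X_t)dt+a^{1/2}(X_t)dW_t$, $X_0=x$, then has a unique non-exploding solution, and we put
\[
\widehat p(s,x,u):=\E[f_u(X_s)].
\]
The series (\ref{series}) is the asymptotic expansion of $\widehat p$ as $s\downarrow0$. To see this, iterate Dynkin's formula for $\chi f_u$ and for $\chi$, where $\chi$ is a cut-off function equal to one near $x$. The property of interest is the following.
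\begin{description}
\item[(H)] For all $x,u\in\R^n$, the map $s\mapsto\widehat p(s,x,u)$ agrees for small $s\ge0$ with a function holomorphic near $s=0$.
\end{description}
No uniformity in $x$ or $u$ is required. In \cite{BKS}, (H) is deduced from Definition~\ref{AV} under a standing uniqueness assumption on the Cauchy problem. In the uniformly elliptic case that assumption is not needed.

\begin{prop}\label{AVH}
Let $a$ be bounded and uniformly elliptic on $\R^n$, and let all derivatives of $a$ and $b$ of positive order be bounded. If $\F$ is a set of analytic vectors for $A$ in $\R^n$, then {\rm(H)} holds.
\end{prop}

The proof is deferred to the Appendix. An entire function $h$ on $\C^n$ has \emph{order at most} $N$ if $\log^+|h(z)|=O(|z|^{N+\varepsilon})$ for every $\varepsilon>0$. We say that $h$ is of \emph{finite type} if $\log^+|h(z)|=O(|z|^2)$.

\section{Analytic vectors and rescaled transforms}\label{RT}

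Consider the formal power series in $s$
\begin{equation}\label{G}
G(s,x,\xi):=e^{-\xi\cdot x}\sum_{k\ge0}\frac{s^k}{k!}A^ke_\xi(x)=:\exp\sum_{k\ge1}s^k\rho_k(x,\xi).
\end{equation}
With $\rho_0:=\xi\cdot x$, the Kolmogorov equation gives
\begin{equation}\label{rho}
(k+1)\rho_{k+1}=A\rho_k+\frac12\sum_{i+j=k}\nabla\rho_i\cdot a\nabla\rho_j .
\end{equation}
Hence $\rho_k$ is a polynomial in $\xi$ of degree at most $k+1$, without constant term. Let $S_{k+1}$ be its homogeneous part of degree $k+1$. Then $S_2=\frac12\xi\cdot a\xi$ and
\begin{equation}\label{S4}
3S_4=\xi\cdot a\nabla S_3+\tfrac12\nabla S_2\cdot a\nabla S_2 .
\end{equation}
We define the \emph{phase} $S$ and the \emph{amplitude} $M$ by
\[
S(x,p):=\sum_{k\ge1}S_{k+1}(x,p),\qquad \log M(s,x,p):=\sum_{k\ge1}s^k(\rho_k-S_{k+1})(x,p/s).
\]
The $k$th term of the second sum is a homogeneous polynomial of degree $k$ in $(s,p)$. So both are formal power series, and
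\begin{equation}\label{fact}
G(s,x,\xi)=e^{S(x,s\xi)/s}\,M(s,x,s\xi).
\end{equation}

The next proposition uses only the degree bound on $\rho_k$. It therefore applies also at complex points $x$ to which the coefficients can be continued. Part (i) is a classical type of argument (cf.\ \cite{Le}), and part (ii) is our main tool. Put
\[
\Omega(R,c):=\{(s,\xi)\in\C\times\C^n:\ |s|<R,\ |s\xi|<c\},\qquad 0<c\le\infty .
\]

\begin{prop}\label{key}
Let $J$ be a compact set of points $x$. Suppose that for each $u\in\R^n$ the series $G(s,x,\ii u)$ converges for small $|s|$, uniformly in $x\in J$.
\begin{description}
\item[\rm(i)] The series $S$ and $\log M$ converge and are bounded in a neighborhood of $(s,p)=(0,0)$, uniformly in $x\in J$.
\item[\rm(ii)] If for some $x\in J$ the function $G$ extends holomorphically to $\Omega(R,c)$, then $S(x,\cdot)$ is holomorphic in $\{|p|<c\}$ and $M(\cdot,x,\cdot)$ is holomorphic in $\{|s|<R\}\times\{|p|<c\}$.
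\end{description}
\end{prop}

\begin{proof}
(i) The closed sets $\{u:\ \sup_{x\in J}|\rho_k(x,\ii u)|\le N^k\text{ for all }k\ge1\}$, $N\in\mathbb N$, cover $\R^n$. By Baire's theorem one of them contains a cube. If a polynomial of degree $d$ is bounded by one on a fixed cube, then the absolute values of its coefficients sum to at most $C^d$, by the Bernstein--Walsh inequality in each variable. For $\rho_k$ this sum is therefore at most $C^k$, which proves (i).

(ii) We suppress $x$. The function $\Phi(s,p):=G(s,p/s)$ is holomorphic for $0<|s|<R$, $|p|<c$, and equals $e^{S/s}M$ near the origin. Put
\[
\Psi(s,p):=\Phi(s,p)\Phi(-s,p),\qquad \Xi(s,p):=-s^2\,\partial_s\Phi(s,p)\,\Phi(-s,p).
\]
Near the origin the exponentials cancel. So the Laurent coefficients of $\Psi$ and $\Xi$ at negative powers of $s$ vanish for small $p$, and hence for all $|p|<c$. Moreover $\Psi(0,0)=1$, and $S(p)=\Xi(0,p)/\Psi(0,p)$ for small $p$. Thus $S$ is meromorphic in the ball $|p|<c$. By the same reasoning, $M=e^{-S/s}\Phi$ is holomorphic at $s=0$ for every $p$ outside the polar set of $S$. It remains to show that this set is empty.

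If it is not, the restriction of $S$ to some line $p=\zeta v$ has a pole $\zeta_0$. On this line write $\Phi=(\zeta-\zeta_0)^l\widetilde\Phi(s,\zeta)$ with $\widetilde\Phi(\cdot,\zeta_0)\not\equiv0$, and choose a circle $|s|=r$ on which $\widetilde\Phi(\cdot,\zeta_0)$ has no zero. As $\zeta\to\zeta_0$, the function
\[
\frac{\partial_s\widetilde\Phi}{\widetilde\Phi}=-\frac{S}{s^2}+\frac{\partial_sM}{M}
\]
stays bounded on the circle. Integrating it, we see that the number of zeros $s_j$ of $M$ inside the circle stays bounded. Integrating it against $s$, we see that $\sum_js_j-S$ stays bounded. So $S$ stays bounded, a contradiction.
\end{proof}

The following lemma carries information from real to complex times.

\begin{lem}\label{two}
Let $F(s,z)$ be holomorphic and bounded for $|s|<R$, $|z|<1$, $z\in\C^n$. Suppose that for each $\delta>0$ the functions $F(s,\cdot)$, $\delta\le s<R$, are entire and bounded by $\exp(C_\delta(1+|z|^N))$. Then $F$ extends holomorphically to $\{|s|<R\}\times\C^n$, and $F(0,\cdot)$ has order at most $N$.
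\end{lem}

\begin{proof}
Write $F=\sum_\alpha F_\alpha(s)z^\alpha$ and $k=|\alpha|\ge1$. Cauchy's estimates give $|F_\alpha|\le C^k$ in the disc and $|F_\alpha|\le C_\delta^kk^{-k/N}$ on $[\delta,R)$. Let $\omega_\delta$ be the harmonic measure of this segment in the disc slit along it. By the two constants theorem,
\[
|F_\alpha(s)|\le C_\delta^k\,k^{-\omega_\delta(s)k/N}.
\]
Now $\omega_\delta$ is bounded away from zero on compact subsets of the disc, and $\omega_\delta(0)\to1$ as $\delta\to0$. Both assertions follow.
\end{proof}

\section{One dimensional generators}\label{ONE}

In dimension one the result is local. It concerns only the operator, on an interval that may be arbitrarily short.

\begin{thm}\label{thmone}
Let $\X$ be an open interval and $a\not\equiv0$. Suppose that $\F$ is a set of analytic vectors for $A$ in $\X$. Then:
\begin{description}
\item[\rm(i)] $a$ is affine;
\item[\rm(ii)] $\exp\int b/a$ continues holomorphically along every path in $\C$ on which $a\ne0$;
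\item[\rm(iii)] if $b$ is the restriction of an entire function, then $b$ is affine.
\end{description}
\end{thm}

The proof is given in the Appendix. The Kolmogorov equation, read as an evolution in $x$, carries the convergence of (\ref{series}) to every complex point to which the coefficients extend. At such a point, Proposition~\ref{key} extends the coefficients further. This process never stops, and Liouville's theorem applies.

For affine $a$ and $b$ the series (\ref{series}) is the exponential of an affine function of $x$, whose coefficients solve a Riccati system and are holomorphic near $s=0$ (see \cite[Section~5]{BKS}). We thus obtain the following answer to the question of \cite{BKS}.

\begin{cor}\label{corone}
Let $n=1$, let $a\not\equiv0$ be smooth and let $b$ be entire. Then $\F$ is a set of analytic vectors for $A$ if and only if $A$ is affine.
\end{cor}

\begin{rem}\label{meagre}
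To show that $a$ is affine on some subinterval, the proof needs only that one of the closed sets $\{(x,u):|\rho_k(x,\ii u)|\le N^k\text{ for all }k\ge1\}$ has an interior point. So if $a$ is affine on no subinterval, then (\ref{series}) has radius of convergence zero for all $(x,u)$ outside a meagre set.
\end{rem}

\section{Multidimensional generators}\label{MULTI}

We begin with the diffusion matrix. The last step of the proof is the argument behind the theorem of Marcinkiewicz \cite{Ma}.

\begin{thm}\label{const}
If {\rm(G)} and {\rm(H)} hold, then $a$ is constant. Moreover, for each $x$ the series $M(0,x,\cdot)$ defines an entire function of order at most two.
\end{thm}

\begin{proof}
The function $\psi(x):=(1+|x|^2)^{1-\gamma/2}$ satisfies $A\psi\le C\psi$ and $\nabla\psi\cdot a\nabla\psi\le C\psi$. So there are $\theta,s_0>0$ such that $\exp(\theta\psi(X_t)/(s+t))$, $0\le t\le s$, is a supermartingale for $0<s\le s_0$. With $N:=(2-\gamma)/(1-\gamma)$, Young's inequality gives $|p||y|\le\theta\psi(y)/2+C|p|^N$. Hence, for fixed $x$,
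\begin{equation}\label{mgf}
\big|\E\,e^{p\cdot(X_s-x)/s}\big|\le\exp\big(C(1+|p|^N)/s\big),\qquad p\in\C^n,\quad 0<s\le s_0 .
\end{equation}

By (H) and Proposition~\ref{key}(i), $G$ is holomorphic and bounded for $|s|<R$, $|\xi|<1$, with some $R\le s_0$. For each real $u$ with $|u|<1$, the identity
\begin{equation}\label{ident}
G(s,x,\xi)=\E\,e^{\xi\cdot(X_s-x)}
\end{equation}
holds at $\xi=\ii u$ on some interval $0\le s<1/j$. By Baire's theorem, one $j$ serves for a dense subset of some ball. Both sides are holomorphic in $\xi$. So, after decreasing $R$, (\ref{ident}) holds for all $0\le s<R$ and $|\xi|<1$. By (\ref{mgf}) and Lemma~\ref{two}, $G$ extends to $\Omega(R,\infty)$. By Proposition~\ref{key}(ii), $S$ is entire and $M$ is holomorphic in $\{|s|<R\}\times\C^n$.

From (\ref{fact}) we get $\limsup_{s\downarrow0}s\log|G(s,x,p/s)|\le\re S(x,p)$. On the dense set where $M(0,x,p)\ne0$, the limit exists and equality holds. Thus (\ref{mgf}) and (\ref{ident}) yield
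\[
\re S(x,p)\le C(1+|p|^N),\qquad \re S(x,p)\le S(x,\re p).
\]
By the first inequality, $S(x,\cdot)$ is a polynomial. Suppose that on some real line through the origin it has degree $d\ge3$ and leading coefficient $\kappa$. The second inequality gives $\kappa\cos d\varphi\le\kappa\cos^d\varphi$ for all $\varphi$. This fails at $\varphi=2\pi/d$ if $\kappa>0$, and at $\varphi=\pi/d$ if $\kappa<0$. Hence $S_3=S_4=0$ for every $x$. Since $a$ is positive definite, (\ref{S4}) gives $\nabla S_2=0$, so $a$ is constant.

We may now take $\gamma=0$ and $N=2$. Then $|M(s,x,p)|\le\exp(C(1+|p|^2)/s)$ for small $s>0$, and Lemma~\ref{two} applied to $M$ gives the last assertion.
\end{proof}

Conditions (G) and (H) are invariant under linear changes of coordinates, so from now on we take $a=I$. The admissible drifts are described by the following notion. For $K=0$ it is the trivial monodromy condition of \cite{DG} and \cite{CFV}.

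\begin{defi}\label{locus}
Let $K$ be a real skew-symmetric matrix, let $h\not\equiv0$ be entire, and put
\begin{equation}\label{V}
V(y):=\frac{\frac12\Delta h(y)+Ky\cdot\nabla h(y)}{h(y)} .
\end{equation}
The pair $(K,h)$ satisfies the \emph{locus condition} if every irreducible component $Z$ of the polar set of $V$ is an affine hyperplane, with a normal $\nu$ such that $\nu\cdot\nu=1$ and $K\nu=0$, and if at generic points $y'\in Z$
\begin{equation}\label{sym}
V(y'+d\nu)-V(y'-d\nu)=O(d^{\,2m-1}),\qquad d\to0 .
\end{equation}
Here $m$ is the order to which $h$ vanishes along $Z$.
\end{defi}

\begin{thm}\label{drift}
Let {\rm(G)} and {\rm(H)} hold, with $a=I$. Then
\begin{equation}\label{b}
b(x)=Kx+\nabla\log h(x),
\end{equation}
where $K$ is skew-symmetric, $h:=M(0,0,\cdot)$ is entire of order at most two and positive on $\R^n$, and $(K,h)$ satisfies the locus condition.
\end{thm}

\begin{thm}\label{conv}
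Let $(K,h)$ satisfy the locus condition, with $h$ of finite type, and let $A=\frac12\Delta+b\cdot\nabla$ with $b$ as in {\rm(\ref{b})}. Then all functions $h^2A^ke_\xi$ are entire, and
\begin{equation}\label{est}
|h(y)^2A^ke_\xi(y)|\le C^kk!\,\exp\big(C(1+|y|^2+|\xi|^2)\big),\qquad y,\xi\in\C^n .
\end{equation}
So $\F$ is a set of analytic vectors in every domain $\X$ on which $h>0$, with a radius independent of $u$. If $h>0$ on $\R^n$ and {\rm(G)} holds, then {\rm(\ref{series})} equals $\widehat p(s,x,u)$ on an interval $0\le s\le s_0$ independent of $x$ and $u$.
\end{thm}

Both theorems are proved in the Appendix. They lead to two exact characterizations.

\begin{cor}\label{entire}
Let {\rm(G)} hold and let $b$ be entire. Then {\rm(H)} holds if and only if $A$ is affine, that is, $X$ is an Ornstein--Uhlenbeck process.
\end{cor}

\begin{proof}
Under (H), $\nabla h/h$ is entire, so $h$ has no zeros. As $h$ has order at most two, $\log h$ is a polynomial of degree at most two. The converse follows from the Gaussian form of $\widehat p$.
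\end{proof}

\begin{cor}\label{iff}
Under {\rm(G)} the following statements are equivalent.
\begin{description}
\item[\rm(i)] For each $x$ there are $R,C>0$ such that $(s,u)\mapsto\widehat p(s,x,u)$ extends holomorphically to $\{|s|<R\}\times\C^n$, with $|\widehat p|\le\exp(C(1+|u|^2))$.
\item[\rm(ii)] The matrix $a$ is constant. In coordinates with $a=I$ the drift has the form {\rm(\ref{b})}, where $h$ is of finite type and positive on $\R^n$, and $(K,h)$ satisfies the locus condition.
\end{description}
\end{cor}

\begin{proof}
Theorem~\ref{conv} shows that (ii) implies (i). Under (i), Theorems~\ref{const} and~\ref{drift} apply, and only the type of $h$ is in question. By the maximum principle in $s$,
\[
|h(p)|\le\max_{|s|=R/2}\big|e^{-p\cdot p/(2s)}\,\widehat p(s,0,-\ii p/s)\big|\le\exp(C(1+|p|^2)).\qedhere
\]
\end{proof}

When $V$ has no poles, finite type is automatic. This covers every $h$ whose zeros are simple.

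\begin{prop}\label{benes}
If $V$ has no poles in Theorem~\ref{drift}, then $V$ is a polynomial of degree at most two. Conversely, let $V$ be a real polynomial of degree at most two, and let $h>0$ solve {\rm(\ref{V})} on $\R^n$, with $\nabla\log h$ of linear growth. Then $h$ is entire of finite type, and {\rm(H)} holds for the drift {\rm(\ref{b})}.
\end{prop}

\begin{proof}
By (\ref{avh}) in the Appendix, the mean of $|V|^{1/2}$ over the polydisc of radius $r$ is $O(r^{1+\varepsilon})$. Since $|V|^{1/2}$ is plurisubharmonic, $V=O(r^{2+2\varepsilon})$, which proves the first claim.

For the second, let $dY_t=KY_t\,dt+dW_t$, $Y_0=x$. Since $h(x)\le\exp(C(1+|x|^2))$, the Feynman--Kac formula gives, for small $s$,
\[
h(x)=\E\Big[h(Y_s)\exp\Big(-\int_0^sV(Y_t)dt\Big)\Big]=\int_{\R^n}h(y)e^{Q(x,y)}dy ,
\]
where $Q$ is a real quadratic polynomial. The integral is entire in $x$, and it gives $|h(z)|\le h(\re z)e^{C|z|^2}$. Now Theorem~\ref{conv} applies.
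\end{proof}

\begin{rem}\label{open}
Theorems~\ref{drift} and~\ref{conv} leave one case undecided: $h$ has order two but is not of finite type, and $V$ has poles. We do not know whether such a function can satisfy the locus condition. Outside (G), Theorem~\ref{thmone}(ii) is only a necessary condition on drifts that are not entire. We do not treat jumps, nor, for $n\ge2$, diffusion matrices that are degenerate or grow at least linearly.
\end{rem}

\section{Application to specific diffusions}\label{APP}

The map $s\mapsto1-e^{-\eta s}$ is biholomorphic near zero. So the series of \cite{BKS} in powers of $1-e^{-\eta s}$ can converge at some $s>0$ only if (\ref{series}) has a positive radius of convergence. By Remark~\ref{meagre}, both series diverge at generic $(x,u)$ for geometric Brownian motion, for the Jacobi and $3/2$ processes, and for $a(x)=x^\alpha$ with $\alpha\notin\{0,1\}$. No choice of drift repairs this. By Proposition~\ref{AVH} and Theorem~\ref{const}, $\F$ is not a set of analytic vectors for any elliptic generator on $\R^n$ with smooth periodic coefficients and non-constant $a$.

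On the positive side, let $\mu$ be a probability measure on the unit sphere of $\R^n$, and put $h(x)=\int e^{\lambda\cdot x}\mu(d\lambda)$ and $K=0$. Then $V=1/2$, the drift $\nabla\log h$ is bounded together with all its derivatives, and
\[
\widehat p(s,x,u)=e^{\ii u\cdot x-s|u|^2/2}\,\frac{h(x+\ii su)}{h(x)} .
\]
The process is not affine unless $\mu$ is a point mass.

Poles of $V$ do occur. For a real parameter $\theta$ consider
\[
dX_t=\theta\tanh(X_t)\,dt+dW_t .
\]
Here $h=\cosh^\theta$ and $2V=\theta^2-\theta(\theta-1)\cosh^{-2}$, which is even about each of its poles. So (H) holds if and only if $\theta\in\{0,1,2,\dots\}$. This matches the integrality found for heat kernels in \cite{Sl}. In the same way, the choices $h=x^m$ and $h=\prod_{i<j}(x_i-x_j)^m$ show that $\F$ is a set of analytic vectors for the Bessel generators of odd dimension, and for the generators of Dyson's Brownian motion with even $\beta$.

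Finally, for $n\ge2$ some growth restriction on $a$ is necessary. The process $(W^1,W^2+(W^1)^2)$ has constant drift and a positive definite diffusion matrix with quadratic entries. Its transform is a Gaussian integral, holomorphic for $2|su_2|<1$.

\section{Appendix}

\subsection*{Proof of Proposition~\ref{AVH}}

\begin{lem}\label{verif}
Let {\rm(G)} hold with $a$ bounded. Let $v$ be a smooth solution of $\partial_sv=Av$ on $[0,s_1]\times\R^n$ with $v(0,\cdot)=f_u$ and $|v|\le C'e^{C|x|^2}$. Then $v=\widehat p$ for $0\le s\le s_0$, where $s_0>0$ depends only on $s_1$, $C$ and $A$.
\end{lem}

\begin{proof}
By Gronwall's inequality, for $s\le1$ the variable $\sup_{t\le s}|X_t|$ is at most a constant times $1+|x|+\sup_{t\le s}|\int_0^ta^{1/2}dW|$. The martingale here has quadratic variation $O(s)$. So $\exp(C\sup_{t\le s}|X_t|^2)$ is integrable for $s\le s_0$, and the local martingale $v(s-t,X_t)$ is a martingale.
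\end{proof}

Let $v(s,x)$ be the sum of (\ref{series}). We use the classical passage to the wave equation (cf.\ \cite{Ka}) and put
\[
w(r,x):=\sum_{k\ge0}\frac{(2r^2)^k}{(2k)!}A^kf_u(x),\qquad r\in\R .
\]
By interior elliptic estimates both series converge in $C^\infty$. Hence $\partial_sv=Av$ and $\partial_r^2w=2Aw$. Termwise integration gives $v(s,x)=\E\,w(\sqrt s\,\mathcal N,x)$ for $0\le s<R_u$, with $\mathcal N$ standard normal.

Each $A^jw$ solves the same wave equation, with initial data of polynomial growth. The speed of propagation is bounded. On the backward cone over the ball $B(x,1)$ at time $r$, the first order coefficients are $O(1+|x|+|r|)$. The energy inequality in this cone gives
\[
\|A^jw(r,\cdot)\|_{L^2(B(x,1))}\le\exp\big(C_j(1+|x|+|r|)^2\big).
\]
Interior elliptic estimates, whose constants are polynomial in $|x|$, and Sobolev's inequality give a bound of the same form for $|w(r,x)|$. So $|v|\le C'e^{C|x|^2}$ for small $s$, and Lemma~\ref{verif} applies. \qed

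\subsection*{Proof of Theorem~\ref{thmone}}

It suffices to work near a point where $a>0$. Indeed, a smooth function $a\ge0$, $a\not\equiv0$, which is affine on each component of $\{a>0\}$ has no zero in $\X$.

\medskip
\emph{Step 1: the coefficients in terms of phase and amplitude.}
Substitute $x=\phi(y)$ with $\phi'=\sqrt{a\circ\phi}$, where $y$ runs through a compact interval $J$. Then $A=\frac12h^{-2}\partial_yh^2\partial_y$ with a smooth $h>0$. With $\beta:=h'/h$ we have
\begin{equation}\label{lamp}
a'\circ\phi=2\phi'',\qquad b\circ\phi=\tfrac12\phi''+\phi'\beta .
\end{equation}
We regard $G$, $S$ and $M$ as functions of $y$, and put
\[
g_k:=A^ke^{\xi\phi},\qquad \sigma(y,p):=\phi(y)+S(y,p)/p,\qquad q:=\partial_y\sigma,\qquad Y:=y+pq .
\]
The formal series $\lambda=\log\sum_ks^kg_k/k!=\xi\sigma(y,s\xi)+\log M(s,y,s\xi)$ solves $\partial_s\lambda=\frac12\lambda''+\frac12\lambda'^2+\beta\lambda'$. Setting $s=p/\xi$ and comparing the coefficients of $\xi^2$ and of $\xi$, we get
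\[
\partial_p\sigma=\tfrac12q^2,\qquad(\partial_p-q\partial_y)\log M(0,y,p)=\tfrac12\partial_yq+\beta q .
\]
The operator $\partial_p-q\partial_y$ annihilates $q$ and $Y$, and maps $\log\partial_yY$ to $\partial_yq$. Comparing values at $p=0$, we obtain the identities of formal power series in $p$
\begin{equation}\label{recover}
q^2=2\partial_p\sigma,\qquad \phi'(Y)=q,\qquad h(Y)=h(y)\,M(0,y,p)\,(q/\partial_pY)^{1/2}.
\end{equation}

By Proposition~\ref{key}(i) there is $c>0$ such that $S$ and $M$ are holomorphic and bounded for $|s|,|p|\le2c$, uniformly in $y\in J$. Since $q(y,0)=\phi'(y)$ is bounded away from zero, we can invert $p\mapsto Y$ on a disc independent of $y$. By (\ref{recover}), the Taylor series of $\phi'$ and $h$ at the points of $J$ converge in discs of a fixed radius, with a fixed bound. Hence $\phi$ and $h$ are real analytic.

Let $\Sigma$ be the Riemann surface of all simultaneous holomorphic continuations of $(\phi,h)$. It is spread over the $y$-plane without branching. The set $\Sigma':=\Sigma\setminus\{h=0\}$ is connected, and every $g_k$ is holomorphic on it.

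\medskip
\emph{Step 2: convergence on all of $\Sigma'$.}
Put $R:=2c/\max(1,|\xi|)$. By (\ref{fact}), $|g_k|\le Ck!R^{-k}$ on $J$. In this step all constants are locally bounded in $\xi$. Fix $y_0$ in the interior of $J$ and define
\[
\mathcal Ig(y):=2\int_{y_0}^yh(z)^{-2}\int_{y_0}^zh(t)^2g(t)\,dt\,dz,\qquad \omega(y):=\int_{y_0}^y\frac{h(y_0)^2}{h(z)^2}\,dz .
\]
Then $g_k=g_k(y_0)+g_k'(y_0)\omega+\mathcal Ig_{k+1}$. Evaluating this at another point of $J$ gives $|g_k'(y_0)|\le C(k+1)!R^{-k}$.

Consider a path in $\Sigma'$ starting at $y_0$. Let $\ell$ be its length and $\vartheta$ the total decrease of $\log|h|$ along it. By induction, $\mathcal I^j$ has norm at most $e^{2\vartheta}2^j\ell^{2j}/(2j)!$ on the bounded functions on the path. Likewise $|\mathcal I^j\omega|\le e^{2\vartheta}2^j\ell^{2j+1}/(2j+1)!$. Iteration therefore gives
\begin{equation}\label{side}
g_k=\sum_{j\ge0}\big(g_{k+j}(y_0)\,\mathcal I^j1+g_{k+j}'(y_0)\,\mathcal I^j\omega\big)
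\end{equation}
on $J$. The right-hand side converges locally uniformly on the universal cover of $\Sigma'$, so (\ref{side}) holds there. Using $(k+j+1)!\le2^{k+j+1}k!(j+1)!$, we find at the end point $y$ of the path
\begin{equation}\label{path}
|g_k(y)|\le k!\,(2/R)^k\exp\big(C(1+\ell^2)+2\vartheta\big).
\end{equation}

So $G$ is holomorphic in $\Omega(c,c)$ at every $y\in\Sigma'$, with the same $c$. By Proposition~\ref{key}(ii), $\sigma(y,\cdot)$ and $M(0,y,\cdot)$ are holomorphic for $|p|<c$ at every $y\in\Sigma'$. By the Cauchy--Kovalevskaya theorem, $\sigma$ is jointly holomorphic near $\Sigma\times\{0\}$. Hartogs' lemma, together with the maximum principle around the zeros of $h$, then shows that $\sigma$ is holomorphic on $\Sigma\times\{|p|<c\}$.

\medskip
\emph{Step 3: a uniform estimate.}
Let $\varrho(y)$ be the radius of the largest disc about $y\in\Sigma$ to which both $\phi$ and $h$ extend. We claim that for some $\delta_0>0$
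\begin{equation}\label{unif}
\varrho(y)\ge\delta_0|\phi'(y)|,\qquad|\phi''(y)|\le1/\delta_0,\qquad y\in\Sigma .
\end{equation}
By continuity it is enough to consider $y_1\in\Sigma'$ with $q_1:=\phi'(y_1)\ne0$. Put $\delta:=\min(\varrho(y_1)/|q_1|,\,c/4)$. The function $\widetilde q(z,p):=q(y_1+q_1z,p)/q_1$ is holomorphic for $|z|<\delta$, $|p|<c$, and solves $\partial_p\widetilde q=\widetilde q\,\partial_z\widetilde q$. The function $w(p):=1/\widetilde q(0,p)$ is meromorphic without zeros, with $w(0)=1$ and $w'(0)=-\phi''(y_1)$.

Suppose that $|p|+\delta|w(p)|<c$. Since $\widetilde q$ is constant on characteristics,
\[
\widetilde q\big(z,p-w(p)z\big)=1/w(p),\qquad|z|<\delta .
\]
Differentiation in $p$ gives $(1-w'(p)z)\,\partial_p\widetilde q=-w'(p)/w(p)^2$. So $1-w'(p)z$ cannot vanish for $|z|<\delta$, that is, $|w'(p)|\le1/\delta$. On any disc about $0$ where this holds we have $|p|+\delta|w(p)|\le\delta+2|p|$. By continuity, $w$ is therefore holomorphic with $|w'|\le1/\delta$ on the whole disc $|p|\le c/4$.

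On that disc $w$ has no zeros, and $\log|w|\le\Lambda:=\log(c/\delta)$. The Borel--Carath\'eodory inequality gives $|w'/w|\le C\Lambda/c$ for $|p|\le c/8$, with an absolute constant. Hence there is an absolute $\varepsilon>0$ such that the derivative of $p/w(p)=(Y-y_1)/q_1$ is within $1/2$ of one for $|p|\le\varepsilon c/\Lambda$. On this smaller disc $p\mapsto Y$ is injective, and its image contains the disc of radius $\varepsilon c|q_1|/(2\Lambda)$ about $y_1$. By (\ref{recover}), $\phi$ and $h$ extend to that disc. So either $\delta=c/4$ or $\delta\log(c/\delta)\ge\varepsilon c/2$. In both cases $\delta\ge\delta_0$ with $\delta_0$ depending only on $c$. This proves (\ref{unif}).

\medskip
\emph{Step 4: proof of {\rm(i)} and {\rm(ii)}.}
By (\ref{unif}), the equation $dy/d\tau=\phi'(y)$ can be solved from every point of $\Sigma$ in a complex $\tau$-disc of one fixed radius. By the monodromy theorem, the solution starting at $y_0$ is a non-constant holomorphic map $\C\to\Sigma$. Along it $\phi''$ is a bounded entire function. So $\phi''$ is a constant $\kappa$, and $a$ is affine by (\ref{lamp}).

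If $\kappa=0$, the solution is linear in $\tau$, and $h$ is entire. If $\kappa\ne0$, we translate $y$ so that $\phi'=\kappa y$. The solution is then $y_0e^{\kappa\tau}$, and $h$ is holomorphic on the universal cover of $\C\setminus\{0\}$. By (\ref{lamp}), $\exp\int b/a$ is a constant multiple of $a^{1/4}h$, which gives (ii).

\medskip
\emph{Step 5: proof of {\rm(iii)}.}
Let $b$ be entire. Fix $0<c'\le c/4$ with $c'|\kappa|\le1/2$. Let $m(y)$ be the supremum of $|\sum_ks^kg_k(y)/k!|$ over $|s|\le c'$, $|\xi|\le1$. We have $Y=y+p\phi'$ if $\kappa=0$, and $Y=y/(1-\kappa p)$ otherwise. In both cases $|\sigma|\le C(1+|\phi(y)|)$ for $|p|\le c'$. The maximum principle in $s$ gives
\[
|M(0,y,p)|\le m(y)\exp\big(C(1+|\phi(y)|)\big),\qquad|p|\le c'.
\]
If $\phi'(y)\ne0$, then $M(0,y,\cdot)$ has no zero in this disc, by (\ref{recover}). Its logarithm has derivative $b(\phi(y))$ at $p=0$. The Borel--Carath\'eodory inequality and (\ref{path}) now give
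\begin{equation}\label{bbound}
|b(\phi(y))|\le C\big(1+|\phi(y)|+\log m(y)\big)\le C(1+\ell^2+\vartheta)
\end{equation}
for every path in $\Sigma'$ from $y_0$ to $y$. Note that $\vartheta\le\int|\beta|\,|dy|$.

Let first $\kappa\ne0$. We go along the circle $|y|=|y_0|$ and then out along a ray. Then (\ref{bbound}) gives $r|\beta|\le C(r^2+\int_{|y_0|}^r|\beta|)$ on every ray. By Gronwall's inequality $\beta$ grows polynomially, so $b$ is a polynomial. If $b$ is not constant, there is a ray on which $|h|$ eventually increases. On it $\vartheta$ is bounded, so $b(\phi(y))=O(|y|^2)$, and $b$ is affine.

Let now $\kappa=0$, so that $\beta$ is a multiple of $b\circ\phi$. Gronwall's inequality on rays shows that $\beta$, and hence $B:=\log h$, is entire of exponential type. We show that $B$ is a polynomial.

Suppose it is not. After adding a constant, we may assume that $0$ is not a critical value of $\re B$. The set $\{\re B=0\}$ consists of disjoint curves, each tending to infinity in both directions. There are infinitely many, because $B$ is injective on each curve and, by Picard's theorem, takes some imaginary value infinitely often.

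The length of this set in the disc $|y|<r$ is $O(r^3)$. To see this, take three non-collinear points $z_i$ at which $\re B\ne0$. Jensen's formula, applied to the complexification of $\re B$ on a line, shows that each line through $z_i$ meets the set $O(r)$ times in the disc. So $\arg(y-z_i)$ has total variation $O(r)$ on it. Finally, $|dy|\le Cr^2\sum_i|d\arg(y-z_i)|$.

Fix $200$ of the curves, a point on each, and two nearby test points on its two sides, at which $\re B\ne0$. Let all these points lie in $|y|<r_0$. For large $r$, follow each curve from its marked point in both directions until it first reaches $|y|=r$. On the resulting cross-cuts $|h|$ is constant. So (\ref{bbound}) gives $|\beta|\le Cr^6$ and $|B|\le Cr^9$ there.

The cross-cuts divide the disc into $201$ regions, each containing a test point. For one of them, the angular measure $\theta(t)$ of its intersection with $|y|=t$ satisfies $\int_{r_0}^r\theta(t)\,dt/t\le2\pi(\log r)/200$. No circle $|y|=t$ with $r_0<t<r$ lies entirely in this region. By Tsuji's inequality \cite[Theorem~III.67]{Ts}, the harmonic measure of $|y|=t_2$ in the part of the region inside this circle, seen from $|y|\le t_1$, is at most
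\[
C\exp\Big(-\pi\int_{2t_1}^{t_2/2}\frac{dt}{t\,\theta(t)}\Big).
\]
For $(t_1,t_2)=(\sqrt r,r)$ and for $(t_1,t_2)=(r_0,\sqrt r)$ this is $O(r^{-10})$, by the Cauchy--Schwarz inequality. We apply the first bound to $\log|B|\le Cr$, and obtain $|B|\le Cr^9$ in the part of the region where $|y|\le\sqrt r$. We apply the second to $\re B$, which vanishes on the cross-cuts, and obtain $|\re B|\le C/r$ at a test point. For large $r$ this is absurd.

So $\beta$ is a polynomial. Suppose that its degree is at least two. Then there is a ray on which, far out, the derivative of $\log|h|$ is at least $\varepsilon|y|^2$, with $\varepsilon>0$. By (\ref{path}), the expansion (\ref{side}) remains valid with $y_0$ moved far out on this ray. Beyond $y_0$ the function $\omega$ is bounded, and
\[
|\mathcal Ig(y)|\le\int_{y_0}^y\frac{|g(t)|}{\varepsilon|t|^2}\,|dt| .
\]
Hence $\|\mathcal I^j\|\le\eta^j/j!$ with $\eta=1/(\varepsilon|y_0|)$, and we may assume $\eta<c/2$. For $|\xi|\le1$, (\ref{side}) gives
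\[
|g_k|\le C\sum_{j\ge0}(k+j)!\,c^{-k-j}\eta^j/j!\le Ck!\,(2/c)^k
\]
on the ray. So $m$ is bounded there, and the first inequality in (\ref{bbound}) gives $\beta=O(|y|)$. This contradiction proves (iii). \qed

\subsection*{Proof of Theorem~\ref{drift}}

\emph{Step 1: the drift is meromorphic.}
Let $\mu_k$ be the homogeneous part of degree $k$ of $\rho_k$. Since $a=I$, (\ref{rho}) gives $\mu_1=b\cdot\xi$ and $(k+1)\mu_{k+1}=\xi\cdot\nabla\mu_k$. So $M(0,x,p)$ is the Taylor series in $p$ of $\exp\int_0^1b(x+tp)\cdot p\,dt$.

For real $x$ and $v$, the smooth function $\tau\mapsto\exp\int_0^\tau b(x+tv)\cdot v\,dt$ thus has an entire Taylor series at every point, by Theorem~\ref{const}. The Pringsheim--Boas theorem \cite{Bo} states that a smooth function on an interval is analytic if the radii of convergence of its Taylor series are bounded below. Therefore the entire function $E_x(y):=M(0,x,y-x)$ satisfies
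\[
E_x(y)=\exp\int_{[x,y]}b,\qquad x,y\in\R^n,
\]
where the integral is the line integral along the segment. Differentiation along the segment gives
\begin{equation}\label{radial}
(y-x)\cdot b(y)=(y-x)\cdot\nabla E_x(y)/E_x(y).
\end{equation}
Take for $x$ the origin and the unit vectors, and subtract. This shows that $b$ is meromorphic on $\C^n$ with at most simple poles, and (\ref{radial}) then holds for complex $y$.

\medskip
\emph{Step 2: the form of the drift.}
Let $Z$ be an irreducible component of the zero set of some $E_x$. It contains no real point. Near a generic point write $Z=\{g=0\}$ with $\nabla g\ne0$. For each $x\in\R^n$ let $m_x$ be the order of $E_x$ along $Z$. By (\ref{radial}),
\[
(y-x)\cdot(gb-m_x\nabla g)=0\quad\text{on }Z .
\]
Some value $m$ is taken by $m_x$ at $n+1$ affinely independent points, so $gb=m\nabla g$ on $Z$. If $m_x\ne m$ for some $x$, then the field $y-x$ is tangent to $Z$. In that case $Z$ contains a complex line through $x$, which is impossible. So all the $E_x$ have the same divisor.

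Put $h:=E_0$. Then $E_x=he^{Q_x}$ with $Q_x$ entire. Hadamard's theorem, applied on the lines through the origin, shows that $Q_x$ is a polynomial of degree at most two. By (\ref{radial}), the field $\widetilde b:=b-\nabla\log h$ satisfies
\[
y\cdot\widetilde b(y)=0,\qquad x\cdot\widetilde b(y)=-(y-x)\cdot\nabla Q_x(y).
\]
So $\widetilde b$ is a polynomial. For real $x,y$ the polynomial $\int_{[x,y]}\widetilde b$ equals the circulation of $b$ around the triangle with vertices $0,x,y$, which is $O(1+|x|^2+|y|^2)$. Its degree is thus at most two. Its gradient in $y$ at $y=x$ is $\widetilde b(x)$, so $\widetilde b$ is affine. Together with $y\cdot\widetilde b=0$, this gives $\widetilde b(y)=Ky$ with $K$ skew-symmetric. We record that
\begin{equation}\label{L}
hAh^{-1}=L:=\tfrac12\Delta+Ky\cdot\nabla-V,\qquad h^{-1}A^*h=L^*=\tfrac12\Delta-Ky\cdot\nabla-V,
\end{equation}
where the star denotes the formal adjoint.

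\medskip
\emph{Step 3: the formal transition density has entire coefficients.}
Fix $x\in\R^n$. For a formal power series $F$ in $s$, with coefficients holomorphic in $y$ near $x$, put $\langle F\rangle:=(e^{s\Delta/2}F)(x)$. This formal Gaussian mean obeys the rules
\begin{gather*}
\partial_s\langle F\rangle=\langle\partial_sF+\tfrac12\Delta F\rangle,\qquad s\langle\partial_iF\rangle=\langle(y_i-x_i)F\rangle,\\
\langle e_\xi F\rangle=e^{\xi\cdot x+s\xi\cdot\xi/2}\,(e^{s\Delta/2}F)(x+s\xi).
\end{gather*}
By the last rule, $F=0$ whenever $\langle e_\xi F\rangle=0$ for all $\xi$. Define
\[
D(s,y):=e^{-s\Delta/2}M(s,x,y-x)=\sum_{j\ge0}s^jD_j(y).
\]
All $D_j$ are entire, by the proof of Theorem~\ref{const}, and $D_0=E_x$. By (\ref{fact}), $\langle Df\rangle=\sum_ks^kA^kf(x)/k!$ for $f=e_\xi$. Each coefficient on either side is a linear function of finitely many derivatives of $f$ at $x$, so the identity holds for every $f$. Consequently $\partial_s\langle Df\rangle=\langle DAf\rangle$. Now
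\[
\tfrac12\Delta(Df)-DAf=-fA^*D+\dv(f\nabla D-fDb),
\]
and the rules above yield $s\partial_sD+(y-x)\cdot(\nabla D-Db)=sA^*D$. For $U:=h(x)D/h=\sum_js^jU_j$ this reads
\begin{equation}\label{transport}
s\partial_sU+(y-x)\cdot(\nabla U-UKy)=sL^*U,\qquad U_0(y)=e^{Kx\cdot y},
\end{equation}
and every $hU_j$ is entire.

\medskip
\emph{Step 4: the poles of $V$ are hyperplanes.}
Here we use the zero-residue idea of Berest and Veselov \cite{BV}. By (\ref{transport}), $\Theta:=U_1/U_0$ satisfies $\Theta+(y-x)\cdot\nabla\Theta=L^*U_0/U_0$, and the right-hand side is a polynomial minus $V$. On a line $y=x+\zeta v$ the left-hand side equals $\partial_\zeta(\zeta\Theta)$. So $V$ has no residues on any complex line through a real point.

Let $Z=\{g=0\}$ be a component of the zero set of $h$, of order $m$, near a generic point. Then $V=\kappa/g^2$ with $\kappa$ holomorphic, and $\kappa=\frac12m(m-1)\nabla g\cdot\nabla g$ on $Z$. The vanishing of the residue at $y\in Z$ in a transversal direction $v$ means that
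\begin{equation}\label{res}
\partial_v\kappa\,\partial_vg=\kappa\,\partial_v^2g .
\end{equation}
This is polynomial in $v$ and holds for almost all $v\in y+\R^n$, hence for all $v\in\C^n$.

If $\kappa$ vanishes on $Z$, then so does $\nabla\kappa$, and $V$ has no pole along $Z$. Otherwise $m\ge2$, $\nabla g\cdot\nabla g\not\equiv0$, and $\partial_v^2g=0$ for all tangent vectors $v$. So $Z$ is a hyperplane with a normal $\nu$ such that $\nu\cdot\nu=1$. Write $y=y'+d\nu$ with $y'\in Z$. Taking $g=d$ in (\ref{res}), we obtain
\[
V=\frac{m(m-1)}{2d^2}+\sum_{i\ge0}V_i(y')\,d^{\,i}.
\]

\emph{Step 5: the symmetry of $V$.}
We adapt the Frobenius argument of \cite{DG} and \cite[Theorem~2.2]{CFV}. Put $\tau:=K\nu$, which is tangent to $Z$. Write $Ky'=l(y')\nu+k(y')$ with $k$ tangent to $Z$. By (\ref{transport}), $s^{-n/2}e^{-(y-x)\cdot(y-x)/(2s)}U$ is a formal solution of $\partial_s=L^*$. Let $\mathcal W$ be this solution multiplied by $e^{-d\,l(y')}$. A direct computation gives
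\[
\frac12\partial_d^2\mathcal W-\frac{m(m-1)}{2d^2}\mathcal W=\sum_{i\ge0}d^{\,i}P_i\mathcal W ,
\]
where, with $\nabla'$ and $\Delta'$ acting along $Z$,
\begin{align*}
P_0&=\partial_s-\tfrac12\Delta'+k\cdot\nabla'+\tfrac12l^2+V_0,& P_1&=2\tau\cdot\nabla'-k\cdot\tau+V_1,\\
P_2&=V_2-\tfrac32\tau\cdot\tau,& P_i&=V_i\quad(i\ge3).
\end{align*}
Since every $hU_j$ is entire, $\mathcal W=\sum_{j\ge-m}\mathcal W_jd^{\,j}$. Each $\mathcal W_j$ is $s^{-n/2}e^{-(y'-x)\cdot(y'-x)/(2s)}$ times a formal Laurent series in $s$, with finitely many negative powers and with coefficients holomorphic on a small connected piece of $Z$. They satisfy
\[
\lambda_j\mathcal W_j=\sum_{i\ge0}P_i\mathcal W_{j-2-i},\qquad\lambda_j:=\tfrac12(j-m)(j+m-1).
\]
The least $j$ with $\mathcal W_j\ne0$ satisfies $\lambda_j=0$. It also satisfies $j\le0$, because $U_0$ has no zeros. So it is $j=1-m$.

Give $P_i$ the weight $i+2$. We solve the recursion for $1-m<j<m$, where $\lambda_j<0$, and insert the result in the equation for $j=m$. This gives
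\begin{equation}\label{obstr}
\sum c_{i_1\dots i_r}\,P_{i_r}\cdots P_{i_1}\mathcal W_{1-m}=0 .
\end{equation}
The sum runs over all products of total weight $2m-1$, and $c_{i_1\dots i_r}$ is non-zero with sign $(-1)^{r-1}$.

We follow the lowest power of $s$. The operator $P_0$ lowers it by exactly two. It multiplies the leading coefficient by $d(x)^2/2$, which is not zero because $x\notin Z$. If $\tau\ne0$, then $P_1$ lowers it by exactly one, and multiplies the leading coefficient by $-2\tau\cdot(y'-x)\not\equiv0$. In all other cases $P_i$ is multiplication by a function of $y'$. So $P_0$ is the only factor that lowers the power by its full weight.

Suppose that $P_i\ne0$ for some odd $i\le2m-3$, and take the least such $i$. Since $2m-1$ is odd, every non-zero product in (\ref{obstr}) contains a factor of odd index at least $i$. The lowest power of $s$ is therefore attained exactly by the products made of one factor $P_i$ and $(2m-3-i)/2$ factors $P_0$. These have the same non-zero leading term, and their constants have the same sign. This contradicts (\ref{obstr}). Hence $P_1=P_3=\dots=P_{2m-3}=0$, which says that $K\nu=0$ and that (\ref{sym}) holds. \qed

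\subsection*{Proof of Theorem~\ref{conv}}

\emph{Step 1: the functions $F_k:=h^2A^ke_\xi$ are entire.}
By (\ref{L}), $F_k=hL^k(he_\xi)$, which is holomorphic off the poles of $V$. Near a generic point of a polar hyperplane, consider the Laurent series in $d$ that contain only the powers $1-m,3-m,\dots,m-1$ and powers $j\ge m$. This space contains $he_\xi$.

As in \cite[Section~3]{CFV}, the space is invariant under $L$. Indeed, $\frac12\partial_d^2-m(m-1)/(2d^2)$ lowers each power by two and annihilates $d^{\,1-m}$ and $d^{\,m}$. Since $K\nu=0$, the remaining derivatives in $L$ do not change the power. By (\ref{sym}), the rest of $V$ is a holomorphic even function of $d$ plus $O(d^{\,2m-1})$.

So $F_k$ is holomorphic outside an analytic set of codimension two, and hence entire. Expanding $F_{k+1}=hL(F_k/h)$ gives
\begin{equation}\label{step}
|F_{k+1}|\le C\sum_i\big(|\partial_i^2F_k|+H|\partial_iF_k|+H^2|F_k|\big),\qquad H:=|y|+\sum_i\Big(\Big|\frac{\partial_ih}{h}\Big|+\Big|\frac{\partial_i^2h}{h}\Big|^{1/2}\Big).
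\end{equation}

\emph{Step 2: logarithmic derivatives in the mean.}
Let $g$ be holomorphic for $|\zeta|\le8r$, with $g(0)\ne0$ and $|g|\le e^T|g(0)|$, where $T\ge1$. By Jensen's formula $g$ has $O(T)$ zeros $\zeta_j$ in $|\zeta|\le4r$. Landau's lemma \cite[Section~3.9]{Ti} states that $g'/g=\sum_j(\zeta-\zeta_j)^{-1}+O(T/r)$ for $|\zeta|\le2r$. With Cauchy's estimate for the error term, we get
\[
|g'/g|+|g''/g|^{1/2}\le C\sum_j|\zeta-\zeta_j|^{-1}+CT/r,\qquad|\zeta|\le r .
\]
The mean of the right-hand side over this disc is at most $CT/r$.

Fix a point where $h\ne0$, and let $\av_r$ denote the volume mean over the polydisc $\Pi_r$ of radius $r\ge1$ about it. Apply the above to $h$ on the slices parallel to a coordinate axis. By plurisubharmonicity, the mean of $\log|h|$ over the centers of the slices is bounded below. Therefore
\begin{equation}\label{avh}
\av_rH\le Cr+Cr^{-1}\log^+\sup_{\Pi_{8r}}|h| .
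\end{equation}
This holds for any entire $h\not\equiv0$. For $h$ of finite type it gives $\av_rH\le Cr$.

For an entire function $F$ put $T(r,F):=\av_r\log(1+|F|)$. The integrand is non-negative and plurisubharmonic, so
\begin{equation}\label{sup}
\sup_{\Pi_r}\log(1+|F|)\le4^nT(2r,F).
\end{equation}
On each slice we apply the one variable estimate to $F-\alpha$, where $|\alpha|=1$ is chosen so that $|F-\alpha|\ge1$ at the center. This gives
\begin{equation}\label{avF}
\av_r\mathcal D(F)\le C\,\frac{1+T(16r,F)}{r},\qquad \mathcal D(F):=\sum_i\Big(\frac{|\partial_iF|}{1+|F|}+\Big(\frac{|\partial_i^2F|}{1+|F|}\Big)^{1/2}\Big).
\end{equation}

\emph{Step 3: the induction.}
Let $N\ge1+|\xi|^2$, and put $\widetilde F_k:=(\Lambda N)^{-k}F_k$ with a constant $\Lambda$ to be chosen. We claim that
\begin{equation}\label{ind}
T(r,\widetilde F_k)\le C_0r^2+2k\log\big(1+r/\sqrt N\big),\qquad r\ge\sqrt N,\quad k\le N .
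\end{equation}
For $k=0$ this holds with $C_0$ depending only on $h$. Suppose that it holds for some $k\le N$. Its right-hand side is at most $(C_0+2)r^2$. So (\ref{avh}) and (\ref{avF}) give $\av_r(H+\mathcal D(\widetilde F_k))\le C_1r$, with $C_1$ independent of $k$, $N$, $\xi$ and $\Lambda$. By (\ref{step}),
\[
1+|\widetilde F_{k+1}|\le\big(1+|\widetilde F_k|\big)\Big(1+C_2\,\frac{H+\mathcal D(\widetilde F_k)}{\sqrt{\Lambda N}}\Big)^2 .
\]
Choose $\Lambda:=(C_1C_2)^2$. Taking logarithms and using Jensen's inequality, we obtain the bound (\ref{ind}) for $k+1$.

By (\ref{sup}) and (\ref{ind}), $|F_k|\le(\Lambda N)^ke^{CN}$ on $\Pi_{\sqrt N}$ for $k\le N$. Given $k$, $y$ and $\xi$, take $N=k+C(1+|y|^2+|\xi|^2)$ with $C$ so large that $y\in\Pi_{\sqrt N}$. Since $N^k\le k!\,e^N$, this proves (\ref{est}).

Finally, if $h>0$ on $\R^n$ and (G) holds, then $h^{-2}\le\exp(C(1+|x|^2))$ on $\R^n$. By (\ref{est}), the sum of (\ref{series}) satisfies the assumptions of Lemma~\ref{verif}, with $s_1$ and $C$ independent of $u$. \qed

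\end{document}
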